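\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\Pr{\mathbb{P}}
\def\sm{\setminus}
\def\es{\emptyset}

\title{A short analysis of the critical intersecting family process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bennett, Frieze, Newman and Pegden \cite{BFNP} on the random greedy intersecting family of $k$-subsets of $[n]$ for $k\sim cn^{1/3}$. They place the final family between two families of almost equal size. Our argument identifies the final family exactly, using one elementary count and one union bound.
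\end{abstract}

\section{Introduction}

The \emph{intersecting family process} of Bohman, Cooper, Frieze, Martin and Ruszink\'o \cite{BCFMR} picks $k$-subsets $E_1,E_2,\ldots$ of $[n]$, called edges, one at a time. Each edge is uniformly distributed over the unused $k$-sets that meet all earlier edges, and the process stops when there are none left. Write $\cH_r=\{E_1,\ldots,E_r\}$, and write $\cI_k$ for the final family. We say that an event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$.

For $k<n/2$ the largest intersecting families are the stars, which consist of all $k$-sets through one vertex \cite{EKR}. The threshold for the process to find a star is at $n^{1/3}$.

\begin{theorem}[\cite{BCFMR}]\label{star}
If $k<n/2$ and $k/n^{1/3}\to c\in[0,\infty]$, then the probability that $\cI_k$ is a star tends to $1/(1+c^3)$.
\end{theorem}

For $0<c<\infty$, Patk\'os \cite{Pat} found the limiting probability that $\cI_k$ is a Hilton--Milner family \cite{HM}. Bennett, Frieze, Newman and Pegden \cite{BFNP} then gave an approximate description that covers all outcomes.

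Their description uses two hitting times. The first, $r_0$, is the least $r$ for which some vertex lies in three edges of $\cH_r$. Let $J$ consist of the vertices that lie in exactly two edges of $\cH_{r_0-1}$, and call $S\subseteq J$ \emph{independent} if $|S\cap E_i|\le1$ for all $i<r_0$. For $r\ge r_0$ put
\[
\cS_r=\{S\subseteq J:\ S\text{ is independent and meets each of }E_{r_0},\ldots,E_r\}.
\]
The second hitting time, $r_1$, is the least $r\ge r_0$ for which $\cS_r$ is intersecting. Put $\cS=\cS_{r_1}$ and
\begin{align*}
\cI^*&=\cH_{r_0-1}\cup\{E:\ E\text{ meets }E_1,\ldots,E_{r_0-1}\text{ and contains a member of }\cS\},\\
\cI^{**}&=\cH_{r_0-1}\cup\{E:\ E\text{ meets }E_1,\ldots,E_{r_0-1}\text{ and meets all members of }\cS\},
\end{align*}
where $E$ ranges over $k$-sets. The following is the main theorem of \cite{BFNP}, where it is stated for $k=\lfloor cn^{1/3}\rfloor$.

\begin{theorem}[\cite{BFNP}]\label{main}
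Fix $c>0$ and let $k\sim cn^{1/3}$.
\begin{enumerate}[(a)]
\item For any $b=b(n)\to\infty$, w.h.p. $r_0\le r_1\le b$.
\item W.h.p. $\cI^*\subseteq\cI_k\subseteq\cI^{**}$.
\item W.h.p. $|\cI^{**}\sm\cI^*|=o(|\cI^*|)$ and
\[
|\cI_k|=(1+o(1))\,\frac{\sum_{S\in\cS}c^{3(r_0-1-|S|)}}{k^{r_0-1}}\binom nk .
\]
\item The law of $r_0$ converges, and
\[
\sum_{m\ge0}\frac{\lim_{n\to\infty}\Pr(r_0=m+1)}{\lim_{n\to\infty}\Pr(r_0>m+1)}\cdot\frac{x^m}{m!}=e^x\big(e^{x^2/(2c^3)}-1\big).
\]
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The simplification comes from proving a sharper statement, which also answers the question in \cite{BFNP} of where $\cI_k$ lies between $\cI^*$ and $\cI^{**}$.

\begin{theorem}\label{exact}
Fix $c>0$ and let $k\sim cn^{1/3}$. W.h.p. there is a maximal intersecting family $\cT$ of subsets of $J$ such that
\[
\cI_k=\cH_{r_0-1}\cup\{E:\ E\text{ meets }E_1,\ldots,E_{r_0-1}\text{ and }E\cap J\in\cT\}.
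\]
\end{theorem}

The proof in \cite{BFNP} follows the growing hypergraph. It tracks a potential on sets of vertices of degree at least two, shows that the early edges are ``good extensions'' for this potential, and then treats two further ranges of time by separate arguments. We do all our counting in the fixed hypergraph $\cH_{r_0-1}$ and generate the rest of the process from a single random ordering of the $k$-sets. A union bound shows that the decision on each set $E$ depends only on $E\cap J$. What remains is a greedy algorithm on the bounded set $J$, and its output is $\cT$.

Several ingredients come from earlier work. The count in Lemma \ref{count} is of the kind used in \cite{BCFMR}. Sorting the possible next edges by a graph on the earlier edges, with matchings playing the leading role, goes back to Bohman, Frieze, Martin, Ruszink\'o and Smyth \cite{BFMRS}, who treated $n^{1/3}\ll k\ll n^{5/12}$. The weights $c^{-3|S|}$ on matchings, and the idea of ruling out a set by counting the desirable sets disjoint from it, are in \cite{BFNP}. The use of a random ordering, in which an element precedes $d$ given others with probability $1/(d+1)$, is familiar from the proof of the Caro--Wei bound in \cite{AS}. The new step is Lemma \ref{race} and the reduction that it gives. No result from these papers is assumed.

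Section \ref{proof} contains the proofs of Theorems \ref{main} and \ref{exact}, and Section \ref{summary} describes the limiting law of $\cT$. The separate bounds of \cite{BFNP} for $k\gg n^{1/2}$ are not considered here.

\section{Proof of Theorems \ref{main} and \ref{exact}}\label{proof}

Let $N=\binom nk$. Since $k^2=o(n)$, for $a=O(1)$ and $v=O(k)$ we have
\begin{equation}\label{binom}
\binom{n-v}{k-a}\sim\frac{n^{k-a}}{(k-a)!}\sim\Big(\frac kn\Big)^aN\sim\Big(\frac{c^3}{k^2}\Big)^aN .
\end{equation}
Throughout, $m\ge0$ is a fixed integer, $n$ is large, and asymptotic estimates may depend on $m$ and $c$.

\subsection{The number of extensions}

Call $\cH_m$ a \emph{frame} if every two of its edges share exactly one vertex and no vertex lies in three of them. Suppose that $\cH_m$ is a frame. Let $V=E_1\cup\cdots\cup E_m$, and let $J$ be the set of vertices of degree two. This is the set $J$ of the introduction when $r_0=m+1$.

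Identify the common vertex of $E_i$ and $E_j$ with the pair $ij$. Subsets of $J$ then become graphs on $[m]$, and the independent subsets become the matchings. Let $\cM$ be the set of matchings, including the empty one. For $T\subseteq J$, let $u(T)$ be the number of edges $E_i$ disjoint from $T$, that is, the number of isolated vertices of the graph $T$. Summing degrees in this graph gives
\begin{equation}\label{degrees}
2|T|+u(T)\ge m,\qquad\text{with equality if and only if }T\in\cM .
\end{equation}

A \emph{candidate} is a $k$-set $E\notin\cH_m$ that meets $E_1,\ldots,E_m$, and its \emph{trace} is $E\cap J$. Let $\cC_T$ be the set of candidates with trace $T$. Call a $k$-set \emph{light} if it has at most $2m^2$ vertices in $V$, and \emph{heavy} otherwise.

\begin{lemma}\label{count}
Let $T\subseteq J$ and $u=u(T)$.
\begin{enumerate}[(i)]
\item $|\cC_T|\sim c^{3(|T|+u)}k^{-2|T|-u}N$.
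\item Uniformly over light $k$-sets $F$ disjoint from $T$, only $o(|\cC_T|)$ members of $\cC_T$ meet $F$.
\item All but $o(|\cC_\es|)$ members of $\cC_\es$ extend $\cH_m$ to a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $\cC_T$ consists of $T$, a vertex of $E_i\sm J$ for each of the $u$ edges $E_i$ disjoint from $T$, and $k-|T|-u$ further vertices. Hence
\[
|\cC_T|\le k^u\binom{n}{k-|T|-u}.
\]
Now let $F$ be empty or as in (ii). Choose the $u$ vertices outside $F$ and the further vertices outside $V\cup F$. This produces at least
\[
(k-m-2m^2)^u\binom{n-(m+1)k}{k-|T|-u}
\]
distinct members of $\cC_T$. All of them are disjoint from $F$, and if $T=\es$ then all of them extend $\cH_m$ to a frame. By \eqref{binom}, both displayed bounds are asymptotic to the expression in (i). The three statements follow.
\end{proof}

Combining (i) with \eqref{degrees}, we obtain
\begin{equation}\label{sizes}
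|\cC_S|\sim c^{3(m-|S|)}k^{-m}N\quad\text{for }S\in\cM,
\qquad\qquad
\sum_{T\notin\cM}|\cC_T|=O(k^{-m-1}N).
\end{equation}

\subsection{The first $r_0$ steps}

Put
\[
Z_m=\sum_{S\in\cM}c^{-3|S|}=\sum_{0\le s\le m/2}\frac{m!}{(m-2s)!\,s!\,(2c^3)^s},
\qquad\qquad q_m=\prod_{i=0}^{m-1}\frac1{Z_i}.
\]
Let $\cF_m$ be the event that $\cH_m$ is a frame, and let $\cG_m$ be the event that $\cF_m$ holds and $r_0=m+1$.

Given a frame $\cH_m$, the edge $E_{m+1}$ is a uniformly random candidate, and $r_0=m+1$ exactly when its trace is nonempty. By \eqref{sizes}, the trace is empty with probability $1/Z_m+o(1)$. In that case $\cF_{m+1}$ holds w.h.p., by Lemma \ref{count}(iii). Since $\cF_0$ is certain, induction gives
\[
\Pr(\cF_m)\to q_m,\qquad\qquad\Pr(\cG_m)\to q_m-q_{m+1}.
\]
The events $\cG_0,\ldots,\cG_m,\cF_{m+1}$ imply, respectively, $r_0=1,\ \ldots,\ r_0=m+1$ and $r_0>m+1$, and their limiting probabilities add up to $1$. Therefore
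\begin{equation}\label{law}
\Pr(r_0=m+1)\to q_m-q_{m+1},\qquad\qquad\Pr(r_0>m+1)\to q_{m+1}.
\end{equation}
Here $q_m\to0$ as $m\to\infty$, because $Z_i\ge1+c^{-3}$ for $i\ge2$. The ratio of the two limits in \eqref{law} is $Z_m-1$, and the formula for $Z_m$ shows that $\sum_mZ_mx^m/m!=e^xe^{x^2/(2c^3)}$. This proves Theorem \ref{main}(d).

We have also shown that $\Pr(\cG_0\cup\cdots\cup\cG_M)\to1-q_{M+1}$, which is arbitrarily close to $1$ for large $M$. So for each remaining assertion it is enough to show, for every fixed $m$, that the probability that $\cG_m$ holds and the assertion fails is $o(1)$.

\subsection{From step $r_0$ onward}

Fix $m$ and condition on a frame $\cH_m$. Put the candidates in uniformly random order and examine them in turn, accepting each one that meets all those accepted before it. This generates $E_{m+1},E_{m+2},\ldots$ with the correct law. Indeed, a rejected set can never become available again, and the sets not yet examined are always in uniformly random order.

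Every class $\cC_T$ is nonempty, by Lemma \ref{count}. Say that $T$ \emph{appears before} $T'$ if the first member of $\cC_T$ precedes the first member of $\cC_{T'}$.

\begin{lemma}\label{race}
W.h.p. the following holds for all disjoint $T,T'\subseteq J$ such that $T$ appears before $T'$: every $F\in\cC_{T'}$ is preceded by a candidate that contains $T$ and is disjoint from $F$.
\end{lemma}

\begin{proof}
There are $O(1)$ pairs to consider, so fix distinct disjoint sets $T,T'\subseteq J$. Each $F\in\cC_{T'}$ is disjoint from $T$. Let $\cD=\cD(F)$ be the set of candidates that contain $T$ and are disjoint from $F$. Say that $F$ \emph{escapes} if $T$ appears before $T'$ and $F$ precedes all of $\cD$. We show that the expected number of escaping sets is $o(1)$.

Suppose first that $F$ is light. If $F$ escapes, then the first member $G$ of $\cC_T$ precedes all of $\cC_{T'}$. In particular it precedes $F$, and hence all of $\cD$, so $G\in\cC_T\sm\cD$. A given $G\in\cC_T\sm\cD$ precedes all of $\cC_{T'}\cup\cD$ with probability at most $1/|\cC_{T'}|$. Conditional on this, $\cC_{T'}\cup\cD$ is still in uniformly random order, so $F$ precedes all of $\cD$ with probability $1/(|\cD|+1)$. Thus
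\[
\Pr(F\text{ escapes})\le\frac{|\cC_T\sm\cD|}{|\cD|+1}\cdot\frac1{|\cC_{T'}|}=\frac{o(1)}{|\cC_{T'}|},
\]
uniformly in $F$, by Lemma \ref{count}(ii). The light members of $\cC_{T'}$ therefore contribute $o(1)$.

Now suppose that $F$ is heavy. As $F$ is a $k$-set outside $\cH_m$, we can pick $v_i\in E_i\sm F$ for every $i\le m$. The set $X=T\cup\{v_1,\ldots,v_m\}$ has size at most $\binom m2+m\le m^2$. Adding to it any $k-|X|$ vertices from outside $V\cup F$ gives a member of $\cD$. So $|\cD|=\Omega(k^{-2m^2}N)$ by \eqref{binom}, and
\[
\Pr(F\text{ escapes})\le\frac1{|\cD|+1}=O\big(k^{2m^2}/N\big).
\]
With $L=2m^2+1$, the number of heavy sets is at most $(mk)^L\binom n{k-L}=O(k^{-L}N)$, again by \eqref{binom}. Together they contribute $O(1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Assume that the conclusion of Lemma \ref{race} holds and that $r_0=m+1$, so that the first trace to appear is nonempty. Go through all subsets of $J$ in order of appearance, keeping each one that meets all those kept before it. The kept sets form a maximal intersecting family $\cT$ of nonempty subsets of $J$. By maximality, any subset of $J$ that contains a member of $\cT$ belongs to $\cT$. We claim that
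\begin{equation}\label{rule}
\text{a candidate is accepted if and only if its trace is in }\cT.
\end{equation}

Let $F$ be a candidate with trace $T'$, and assume by induction that \eqref{rule} holds for all earlier candidates. If $T'\in\cT$, then $T'$ meets the trace of every candidate accepted so far, and $F$ is accepted. If $T'\notin\cT$, then some $T\in\cT$ is disjoint from $T'$ and appears before it. By Lemma \ref{race}, some earlier candidate contains $T$ and is disjoint from $F$. Its trace contains $T$ and so lies in $\cT$. It was therefore accepted, and $F$ is rejected. This proves \eqref{rule}, and with it the theorem.
\end{proof}

\subsection{The families $\cS$, $\cI^*$ and $\cI^{**}$}

We keep the same setting and deduce parts (a), (b) and (c) of Theorem \ref{main}. Let $\omega=\lfloor\min\{b/2,\sqrt k\}\rfloor$, so that $\omega\to\infty$ and $\omega=o(k)$. By \eqref{sizes}, each matching is the trace of a proportion $\Omega(1)$ of the candidates, while a proportion $O(1/k)$ have a trace outside $\cM$. So w.h.p. the set of traces of the first $\omega$ candidates is exactly $\cM$. Assume this, together with $r_0=m+1$ and \eqref{rule}.

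Put $\cS'=\cT\cap\cM$. The matchings appear before all other subsets of $J$, so a matching that was not kept is disjoint from a matching that was kept. Hence
\begin{equation}\label{selfdual}
\cS'=\{S\in\cM:\ S\text{ meets every member of }\cS'\}.
\end{equation}
Let $E_{r_0},\ldots,E_r$ be the edges accepted from the first $\omega$ candidates. By \eqref{rule} their set of traces is $\cS'$. Then \eqref{selfdual} gives $\cS_r=\cS'$, which is intersecting. So $r_0\le r_1\le r\le m+\omega\le b$, proving (a).

Moreover, $\cS=\cS_{r_1}$ is an intersecting family of matchings that contains $\cS_r=\cS'$. By \eqref{selfdual}, it follows that
\[
\cS=\cS'=\cT\cap\cM .
\]
Thus a trace that contains a member of $\cS$ lies in $\cT$, and a trace that lies in $\cT$ meets every member of $\cS$. By \eqref{rule}, this proves (b).

Finally, \eqref{selfdual} shows that if a candidate in $\cI^{**}$ has a matching as its trace, then that matching is in $\cS$. So
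\[
\bigcup_{S\in\cS}\cC_S\ \subseteq\ \cI^*\ \subseteq\ \cI_k\ \subseteq\ \cI^{**}\ \subseteq\ \bigcup_{S\in\cS}\cC_S\ \cup\bigcup_{T\notin\cM}\cC_T\ \cup\ \cH_m .
\]
The family $\cS$ is nonempty, as it contains the trace of $E_{r_0}$. By \eqref{sizes}, both ends of this chain therefore have size
\[
(1+o(1))\sum_{S\in\cS}c^{3(m-|S|)}k^{-m}N .
\]
Since $m=r_0-1$, this proves (c), and Theorem \ref{main} follows. \qed

\begin{example}
If $m=2$ or $m=3$, every nonempty matching is a singleton $\{x\}$. So w.h.p. $\cT$ consists of all subsets of $J$ through one vertex $x$. Theorem \ref{exact} then gives a star when $r_0=3$ and a Hilton--Milner family when $r_0=4$. As $Z_2=1+c^{-3}$ and $Z_3=1+3c^{-3}$, \eqref{law} gives these two values of $r_0$ the limiting probabilities
\[
\frac1{1+c^3}\qquad\text{and}\qquad\frac{c^3}{1+c^3}\cdot\frac3{3+c^3},
\]
in agreement with Theorem \ref{star} and with \cite{Pat}.
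\end{example}

\section{Summary}\label{summary}

For $k\sim cn^{1/3}$, the final family is w.h.p. determined by a frame and a greedy algorithm on the graphs on $[m]$, where $m=r_0-1$. The limiting law of $m$ is given by \eqref{law}, and that of $\cT$ can be read off from Lemma \ref{count}(i). Given a frame, the order of appearance of the graphs $T$ is that of sampling without replacement with weights $|\cC_T|$. In the limit, therefore, the graphs are listed in increasing order of $2|T|+u(T)$, and those with a common value are sampled without replacement with weights $c^{-3|T|}$. The event $r_0=m+1$ conditions the first graph to be nonempty, and $\cT$ is obtained by running the greedy algorithm along the list.

The first block of the list consists of the matchings. It produces $\cS$, as in the random matching procedure of \cite{BFNP}. The later blocks decide which members of $\cI^{**}\sm\cI^*$ belong to $\cI_k$.

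\end{document}
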